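# Sharp thresholds for territory formation in the Berestycki–Zilio predator–prey system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki and Zilio proved that a system of one prey and $N$ identical competing packs of predators has only constant steady states if the competition $\beta$ is small or $N$ is large. Their thresholds are not effective. We prove that a non-constant steady state in $\Omega\subset\mathbb R^n$ requires
$$N\le C\Big(\frac{\beta}{1+\beta}\,|\Omega|^{2/n}\Big)^{\max(1,n/2)},$$
where $C$ depends on $\Omega$ only through its isoperimetric constant. The exponent is optimal in every dimension, and the bound persists for nearly identical packs. In large domains we also give a closed formula for the threshold in $\beta$, which is exact when the first positive Neumann eigenvalue has odd multiplicity.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^n$ be a bounded connected Lipschitz domain. We study the Neumann problem for
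$$
\begin{cases}
-d_i\Delta w_i=\big(k_iu-\omega_i-\beta\sum_{j\ne i}a_{ij}w_j\big)w_i,\qquad i=1,\dots,N,\\[2pt]
-D\Delta u=\big(\lambda-\mu u-\sum_i k_iw_i\big)u .
\end{cases}\tag{1}
$$
Here $\beta,a_{ij}\ge0$ and the other coefficients are positive. A *solution* is a bounded non-negative weak solution with $N\ge1$ and $w_i\not\equiv0$ for all $i$.

Fix reference values $d,k,\omega>0$ with $r:=\lambda k-\mu\omega>0$, and set
$$\delta=\max\{|d_i-d|,\ |k_i-k|,\ |\omega_i-\omega|,\ |a_{ij}-1|\},$$
the maximum being taken over all $i$ and all $j\ne i$. The packs are *identical* if $\delta=0$. In that case, for $\beta>0$, the only constant solution is
$$w_i=W_N:=\frac{r}{\mu\beta(N-1)+Nk^2},\qquad u=U_N:=\frac{\lambda-kNW_N}{\mu}.$$

### Previous results

To my knowledge, the best known classification is [BZ3, Theorem 1.1]. For identical packs in a smooth domain, there exist $\bar\beta>0$ and $\bar N$ such that all solutions are constant if $\beta<\bar\beta$ or $N\ge\bar N$. The proof is by compactness. Open Problem 1 of [BZ3] asks for estimates of $\bar\beta$ and $\bar N$. Open Problem 4 asks whether the theorem holds for nearly identical packs.

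For symmetric $a_{ij}$ and sufficiently large $\beta$, the papers [BZ1, BZ2] prove an alternative: either $N$ obeys a Weyl-type bound, or the solution is close to $(0,\dots,0,\lambda/\mu)$. The second case does not exclude non-constant solutions. For $N=2$, non-constant solutions are obtained by bifurcation in [BZ1].

### New results

Put
$$L=|\Omega|^{1/n},\qquad \tau=\frac{\beta}{1+\beta},\qquad \kappa=\max(1,n/2).$$
We assume $L\ge1$ throughout. For a given domain this is a choice of the unit of length. Write $\bar f$ for the mean of $f$, and let $I(\Omega)$ be the best constant in
$$\|f-\bar f\|_{L^{n'}(\Omega)}\le I(\Omega)\|\nabla f\|_{L^1(\Omega)},\qquad n'=\tfrac n{n-1}\quad(n'=\infty\text{ if }n=1).$$
This isoperimetric constant is finite and invariant under dilations. Fix $I\ge I(\Omega)$.

Unless stated otherwise, **constants depend only on $n,I,d,D,k,\omega,\lambda,\mu$**. In particular they do not depend on $N$, $\beta$ or $L$.

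**Theorem 1.** *There is $\eta_0>0$ such that every solution of (1) is constant whenever*
$$\eta:=\Big(\frac\tau N+\delta\Big)L^2\,(1+\tau L^2)^{\kappa-1}\le\eta_0 .\tag{2}$$
*In particular, if $\delta\le2^{-\kappa}\eta_0L^{-2\kappa}$, a non-constant solution can exist only if*
$$N\le C(\tau L^2)^{\kappa}.\tag{3}$$

Inequality (3) contains both halves of the theorem of [BZ3], with $\bar\beta=cL^{-2}$ and $\bar N=CL^{\max(2,n)}$. It answers Open Problem 1, and it answers Open Problem 4 affirmatively. The matrix $a_{ij}$ need not be symmetric. The proof uses no compactness argument, so the constants are effective, although I do not compute them.

For small $\beta$ the packs need not even be similar. Consider the condition
$$A^{-1}\le d_i,k_i,\omega_i\le A,\qquad \lambda k_i-\mu\omega_i\ge A^{-1},\qquad 0\le a_{ij}\le A.\tag{4}$$

**Proposition 2.** *Under (4), every solution with $\beta\le cL^{-2n-2}$ is constant, for every $N$. Here $c$ also depends on $A$.*

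Let $0=\gamma_0<\gamma_1\le\gamma_2\le\cdots$ be the Neumann eigenvalues of $-\Delta$ in $\Omega$.

**Theorem 3 (exact threshold).** *There is $L_0$ such that, for identical packs and $L\ge L_0$, every solution is constant, for every $N$, whenever*
$$0\le\beta\le\beta_*:=\frac{2k^2d\gamma_1}{r-\mu d\gamma_1}.$$
*If $\gamma_1$ has odd multiplicity, then $\beta_*$ cannot be replaced by any larger number.*

**Theorem 4 (sharpness).**

*(a) Let $\gamma>0$ be a Neumann eigenvalue of odd multiplicity, and let $2\le N<1+r/(\mu d\gamma)$. There are non-constant solutions with $N$ identical packs for a sequence of values of $\beta$ tending to*
$$\beta_N=\frac{Nk^2d\gamma}{r-(N-1)\mu d\gamma}.$$

*(b) If moreover $N\ge3$, there are non-constant solutions with arbitrarily many packs and $\delta\le1/(N-1)$.*

*(c) Let $n\ge2$ and $B>0$. There is $I_0$ with the following property. For every $\beta\in(0,B]$ and every integer $\ell\ge2$, some domain with $I(\Omega)\le I_0$ and $L\ge1$ carries a non-constant solution with*
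$$N=\ell^n\ge\big(\tau L^2/(4B)\big)^{n/2}$$
*identical packs.*

At $\beta=\beta_N$ we have $d\gamma=\beta W_N$, hence $N\ge c\tau/\gamma$. Now let $n\le2$, and dilate any fixed domain having a positive eigenvalue of odd multiplicity. By (a), the bound (3) is attained up to a constant, and the optimal $\bar N$ is of exact order $L^2$. By (b), the restriction $\delta\le cL^{-2}$ is also of optimal order.

For $n\ge3$, part (c) shows that the exponent in (3) is optimal among domains with bounded isoperimetric constant. I do not prove that it is optimal for the dilates of a single domain.

## 2. Preliminaries

Differential inequalities are understood weakly, against all non-negative test functions in $H^1\cap L^\infty(\Omega)$. This includes the Neumann condition.

Integrating the equation for $w_i$ shows that $u\not\equiv0$. By the De Giorgi–Nash–Moser theory, applied after flattening the boundary and reflecting, all components are continuous and positive on $\overline\Omega$. We write $H=\sum_iw_i$.

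We use the following maximum principle (compare [LN]).

**(MP)** *If $f\in H^1\cap C(\overline\Omega)$, $F\in C(\overline\Omega)$ and $-\Delta f\le F$, then $F\ge0$ at some maximum point of $f$.*

To prove it, test with $(f-t)^+$ and let $t\uparrow\max f$.

The definition of $I(\Omega)$ has two standard consequences. Applying it to $(f-m)|f-m|$, where $m$ is a median of $f$, gives
$$\|f-\bar f\|_2\le2IL\|\nabla f\|_2.\tag{5}$$
Applying it to the truncation of $f$ between levels $s<t$ gives De Giorgi's inequality
$$(t-s)^2\min\big(|\{f\le s\}|,|\{f\ge t\}|\big)^{2-2/n}\le4I^2\,|\{s<f<t\}|\int_{\{s<f<t\}}|\nabla f|^2,\tag{6}$$
provided the minimum is positive.

**Lemma 5.** *Assume (4). Let $w_i,u>0$ solve (1) with each term $\beta\sum_{j\ne i}a_{ij}w_j$ replaced by a measurable function $b_i$ satisfying $0\le b_i\le A\beta H$. Then*
$$c\le u\le\frac\lambda\mu,\qquad \frac{c}{1+\beta}\le H\le C,$$
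*with constants depending only on $A,D,\lambda,\mu$, and not on the domain.*

*Proof.* The upper bounds are obtained as in [BZ2]. By (MP), $u\le\lambda/\mu$. The function $Z=Du+\sum d_iw_i$ satisfies
$$-\Delta Z\le(\lambda-\mu u)u-\sum\omega_iw_i.$$
At some maximum point of $Z$ we therefore have $\sum\omega_iw_i\le\lambda^2/(4\mu)$. Hence $Z\le C$ and $H\le C$.

Let $u_0=\min_i\omega_i/k_i\in[A^{-2},\lambda/\mu)$. Since
$$-D\Delta\log u\ge\lambda-\mu u-\sum k_iw_i,\tag{7}$$
we have
$$-\Delta(Z-Du_0\log u)\le(\lambda-\mu u)(u-u_0).$$
So $u\ge u_0$ at some maximum point of $Z-Du_0\log u$. This function is therefore at most $C$ everywhere, which gives $u\ge c$.

Finally, with $\theta=A^2/\mu$ we have $(k_iu-\omega_i)/d_i\ge c-\theta(\lambda-\mu u)$. Summing the equations gives
$$-\Delta\log H\ge c-\theta(\lambda-\mu u)-C\beta H.$$
Together with (7), this yields $-\Delta\log(Hu^{\theta D})\ge c-C(1+\beta)H$. By (MP), $H\ge c/(1+\beta)$ at some minimum point of $Hu^{\theta D}$. The two-sided bound on $u$ extends this to all of $\Omega$. ∎

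**Lemma 6.** *Let $\rho>0$ be a weight with $\sup\rho\le R\inf\rho$. Let $f\in H^1\cap C(\overline\Omega)$ satisfy $M:=\max f>0$ and $-\operatorname{div}(\rho\nabla f)\le\Lambda\rho|f|$, where $\Lambda>0$. Then*
$$|\{f>M/2\}|\ge c(n,I,R)\min(L^n,\Lambda^{-n/2}).$$

*Proof.* This is De Giorgi's level set argument. Put $\Theta(t)=|\{f>t\}|$ and $\Theta_0=\Theta(M/2)>0$. We may assume $\Theta_0\le|\Omega|/2$.

For $M/2\le s<t\le M$, testing with $\min((f-s)^+,t-s)$ gives
$$\int_{\{s<f<t\}}|\nabla f|^2\le R\Lambda M(t-s)\Theta(s).$$
Let $t_j=\inf\{t\ge M/2:\Theta(t)\le2^{-j}\Theta_0\}$. Then $t_0=M/2$, $t_j\uparrow M$ and $\Theta(t_j)\le2^{-j}\Theta_0$. If $t_{j+1}>t_j$, then $|\{f\ge t_{j+1}\}|\ge2^{-j-1}\Theta_0$. So (6) yields
$$t_{j+1}-t_j\le C\Lambda M(2^{-j}\Theta_0)^{2/n}.$$
Summing over $j$ gives $M/2\le C\Lambda M\Theta_0^{2/n}$. ∎

**Lemma 7.** *Put $\tilde f=f-\bar f$ and $G_i=\|\nabla\log w_i\|_2$. Every solution satisfies*
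$$\sum_id_i\bar w_iG_i^2+D\bar u\|\nabla\log u\|_2^2+\mu\|\tilde u\|_2^2=-\beta\sum_{i\ne j}a_{ij}\int\tilde w_i\tilde w_j.\tag{8}$$

*Proof.* Test the equations with $\tilde w_i/w_i$ and $\tilde u/u$, a classical choice (see for instance [LN]). This gives
$$d_i\bar w_iG_i^2=\int\Big(k_i\tilde u-\beta\sum_{j\ne i}a_{ij}\tilde w_j\Big)\tilde w_i,\qquad D\bar u\|\nabla\log u\|_2^2=-\int\Big(\mu\tilde u+\sum_ik_i\tilde w_i\Big)\tilde u .$$
Add these identities. ∎

In particular, a solution is constant if $\beta=0$, if all the $w_i$ coincide, or if all the $w_i$ are constant. From now on $\beta>0$.

*Proof of Proposition 2.* Since $-\Delta w_i\le Cw_i$, Lemma 6 gives $\max w_i\le CL^n\bar w_i$. By (5), $\|\tilde w_i\|_2\le CL^{n+1}\bar w_iG_i$. By Cauchy–Schwarz and $\bar H\le C$, the right side of (8) is at most $C\beta L^{2n+2}\sum\bar w_iG_i^2$. So all $G_i$ vanish when $\beta L^{2n+2}$ is small. ∎

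## 3. Proof of Theorem 1

We divide the packs into flat and peaked ones, and show that each peaked pack occupies a territory of definite size. If $N$ is large, some pack must therefore be flat and very small. Using it as a test function, we exclude peaked packs altogether. Identity (8) then finishes the proof.

Assume (2). We decrease $\eta_0\le1$ finitely many times, and no constant depends on it. Put
$$\varepsilon=\frac\tau N+\delta,\qquad \mathcal A=L^n(\tau L^2)^{-\kappa}=\begin{cases}(\tau L)^{-1},&n=1,\\ \tau^{-n/2},&n\ge2.\end{cases}$$
The definition of $\eta$ gives
$$\delta\le\varepsilon\le\eta L^{-2},\qquad \varepsilon L^n\le\eta\tau\mathcal A.\tag{9}$$
In particular $\delta\le\eta_0$, so (4) holds with a fixed $A$.

Define
$$v_i=\frac{\beta w_i}{d},\quad S=\sum_iv_i,\quad s_i=S-v_i,\quad M_i=\max v_i,\quad m_i=\min(M_i,1).$$
By Lemma 5, $c\tau\le S\le C\beta$, and hence $m_i\le C\tau$. With $a=(ku-\omega)/d$, the equations read
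$$-\Delta v_i=g_iv_i,\qquad |g_i-(a-s_i)|\le C\delta(1+s_i).\tag{10}$$
Put $K=4+4r/(\mu d)$. Since $a\le r/(\mu d)$, for small $\eta_0$ we have
$$g_i\le K/4-s_i/2.\tag{11}$$

### Step 1. Division by the truncated total density

Let $T=\min(S,K)$, so that $c\tau\le T\le C\tau$. For $\phi\ge0$ we have Kato's inequality
$$\int\nabla T\cdot\nabla\phi\ge\int_{\{S<K\}}\phi\sum_jg_jv_j .$$
It follows by testing the equation for $S$ with $\phi\min(1,(K-S)^+/t)$ and letting $t\downarrow0$.

Put $f_i=v_i/T$. The identity
$$T^2\nabla f_i\cdot\nabla\phi=\nabla v_i\cdot\nabla(T\phi)-\nabla T\cdot\nabla(v_i\phi)$$
gives
$$-\operatorname{div}(T^2\nabla f_i)\le V_iT^2f_i,\qquad V_i:=g_i-\mathbf 1_{\{S<K\}}\frac{\sum_jg_jv_j}{S}.\tag{12}$$
On $\{S<K\}$, (10) gives $|g_j-(a-S+v_j)|\le C\delta$ for all $j$, so $V_i\le v_i+C\delta$. On $\{S\ge K\}$, (11) gives $V_i\le\min(K/4,v_i/2)$. Therefore
$$V_i\le Km_i+C\delta\ \text{ in }\Omega,\qquad V_i\le-1\ \text{ on }\{s_i\ge K\},\tag{13}$$
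where the second bound is again (11).

### Step 2. The size of a territory

Let $F_i=\max f_i$ and $E_i=\{f_i>F_i/4,\ s_i<K\}$. By (12), (13), the bound $\delta\le L^{-2}$ and Lemma 6,
$$|\{f_i>F_i/2\}|\ge c\min(L^n,m_i^{-n/2}).$$
Test (12) with $\phi=(f_i-F_i/4)^+$ and use $V_i\le C\mathbf 1_{\{s_i<K\}}-1$. This gives
$$\int T^2f_i\phi\le C\int_{E_i}T^2f_i\phi,$$
so $|E_i|\ge c|\{f_i>F_i/2\}|$. Thus
$$|E_i|\ge c\min(L^n,m_i^{-n/2}),\qquad v_i\ge cM_i\ \text{ on }E_i.\tag{14}$$

Define the *territory* of pack $i$ by $\mathcal A_i=\int v_i/S$, so that $\sum_i\mathcal A_i=L^n$. On $E_i$ we have $s_i\le T\le C\tau$ and $v_i\ge cm_i$. Since $m_i\le C\tau$, it follows that $v_i/S\ge cm_i/\tau$ there. Hence
$$\mathcal A_i\ge c\,m_i|E_i|/\tau.$$

Call $i$ *flat* if $M_i\le L^{-2}$, and *peaked* otherwise. For peaked $i$ we have $L^{-2}\le m_i\le C\tau$, so
$$\mathcal A_i\ge c\,m_i^{1-n/2}/\tau\ge c\mathcal A.\tag{15}$$
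For flat $i$ we have $|E_i|\ge cL^n$. Consequently
$$M_i\le C\bar v_i,\qquad M_i\le C\tau\mathcal A_iL^{-n},\qquad\text{and so}\quad\sum_{i\text{ flat}}M_i\le C\tau.\tag{16}$$

Some index $i_0$ satisfies $\mathcal A_{i_0}\le L^n/N$. By (9), $L^n/N\le\varepsilon L^n/\tau\le\eta\mathcal A$. For small $\eta_0$, (15) shows that $i_0$ is flat. Then (16) gives $M_{i_0}\le C\varepsilon$.

### Step 3. All flat packs are small

**Claim.** *Fix $C_1$, and let $J$ be a non-empty set of flat indices with $M_j\le C_1\varepsilon$ for all $j\in J$. Put*
$$h=\sum_{j\in J}v_j,\qquad f=\frac hT,\qquad \psi=\frac{f}{(\overline{f^2})^{1/2}}.$$
*Then, for small $\eta_0$ and with constants that also depend on $C_1$,*
$$\int|\nabla\psi|^2\le C\varepsilon L^n,\qquad|\{\psi\le\tfrac12\}|\le C\eta L^n,\qquad\int v_i\psi^2\le C\varepsilon L^n\quad\text{for every }i.\tag{17}$$

*Proof.* Summing (12) over $J$ gives $-\operatorname{div}(T^2\nabla f)\le C\varepsilon T^2f$. Testing with $f$ proves the first bound.

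By (5) and (9), the variance $1-\bar\psi^2$ of $\psi$ is at most $C\eta$. So $\bar\psi\ge3/4$, and Chebyshev's inequality gives the second bound.

For the third, test the equation of $v_i$ with $h^2/v_i$. This gives Picone's inequality
$$\int g_ih^2\le\int|\nabla h|^2=\sum_{j\in J}\int g_jv_jh .$$
Insert (10) on both sides. The terms $\int(a-S)h^2$ cancel, leaving
$$\int v_ih^2\le C_1\varepsilon\int h^2+C\delta\int(1+S)h^2 .$$
For $j\in J$ we have $v_j\le1$, so (11) gives $g_j\le C-S/2$. Since $\sum_{j\in J}\int g_jv_jh\ge0$, it follows that $\int Sh^2\le C\int h^2$. Thus $\int v_ih^2\le C\varepsilon\int h^2$. As $c\tau\le T\le C\tau$, the third bound follows. ∎

Apply the Claim with $J=\{i_0\}$. If $i$ is flat and $\eta_0$ is small, then $|E_i\cap\{\psi>1/2\}|\ge cL^n$. So (14) and (17) give
$$M_i\le C\varepsilon\qquad\text{for every flat }i.\tag{18}$$

### Step 4. There are no peaked packs

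By (18), we may apply the Claim again with $J$ the set of all flat indices. Let $h,f,\psi$ refer to this choice. By (16), $f\le C_2$ for some constant $C_2\ge1$. Therefore
$$h/S\le f=(\overline{f^2})^{1/2}\psi\le C_2\psi.$$
Put $t=1/(4C_2)$ and
$$b=1-\frac hS=\sum_{i\text{ peaked}}\frac{v_i}S .$$
Then $0\le b\le1$, and $b\ge1/2$ on $\{\psi<2t\}$.

Suppose there are $N_1\ge1$ peaked packs. By (15), (17), (9) and $S\ge c\tau$,
$$\int b\ge cN_1\mathcal A,\qquad\int b\psi^2\le\frac{CN_1\varepsilon L^n}{\tau}\le C\eta N_1\mathcal A .$$
For small $\eta_0$ these inequalities imply
$$Y:=|\{\psi\le t\}|\ge\int b-t^{-2}\int b\psi^2\ge cN_1\mathcal A$$
and
$$|\{t<\psi<2t\}|\le2t^{-2}\int b\psi^2\le C\eta Y .$$
Since $2t\le1/2$, (17) also gives $Y\le L^n/2\le|\{\psi\ge2t\}|$. Now (6), (17) and (9) yield
$$Y^{1-2/n}\le C\eta\,\varepsilon L^n\le C\eta^2\tau\mathcal A .$$
If $n\ge2$, the left side is at least $c\mathcal A^{1-2/n}=c\tau\mathcal A$. If $n=1$, it is at least $1/L=\tau\mathcal A$. Either case is a contradiction for small $\eta_0$. So every pack is flat.

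### Step 5. Conclusion

We have
$$-\sum_{i\ne j}\tilde v_i\tilde v_j=\sum_i\tilde v_i^2-\Big(\sum_i\tilde v_i\Big)^2\le\sum_i\tilde v_i^2.$$
Multiplying (8) by $\beta/d^2$ and using $M_i\le C\bar v_i$, we obtain
$$c\sum_iM_iG_i^2\le\sum_i\|\tilde v_i\|_2^2+\delta\Big(\sum_i\|\tilde v_i\|_2\Big)^2 .$$
By (5), $\|\tilde v_i\|_2\le2ILM_iG_i$. By Cauchy–Schwarz, (16), (18) and (9), the right side is at most
$$CL^2\Big(\max_iM_i+\delta\sum_iM_i\Big)\sum_iM_iG_i^2\le C\eta\sum_iM_iG_i^2 .$$
For small $\eta_0$ all $G_i$ vanish, and the solution is constant.

It remains to deduce (3). If $\delta\le2^{-\kappa}\eta_0L^{-2\kappa}$, then $\delta$ contributes at most $\eta_0/2$ to $\eta$. A non-constant solution therefore satisfies
$$1\le N\le(2/\eta_0)\,\tau L^2(1+\tau L^2)^{\kappa-1}.$$
This forces $\tau L^2\ge c$, and (3) follows. ∎

## 4. Proof of Theorem 3

Let the packs be identical. Put $p_i=w_i/H$ and $|p|^2=\sum_i p_i^2$. A direct computation shows that (1) is equivalent to
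$$-d\Delta H=\big(ku-\omega-\beta(1-|p|^2)H\big)H,\qquad-D\Delta u=(\lambda-\mu u-kH)u,\tag{19}$$
$$-d\operatorname{div}(H^2\nabla p_i)=\beta H^3p_i(p_i-|p|^2),\qquad\sum_ip_i=1.\tag{20}$$
Whatever the value of $N$, we compare with the *two-pack* constants $H_*=2W_2$ and $u_*=U_2$.

**Lemma 8.** *If $\beta\le1$, then*
$$\sigma:=\|H/H_*-1\|_\infty\le C\beta\,\big\||p|^2-\tfrac12\big\|_\infty .$$

*Proof.* Put $\hat H=H-H_*$, $\hat u=u-u_*$ and $e=\beta(|p|^2-\frac12)H$. Then
$$d\Delta H=(-k\hat u+\tfrac\beta2\hat H-e)H,\qquad D\Delta u=(\mu\hat u+k\hat H)u .$$
By Lemma 5, the quantities $H,u,H_*,u_*$ all lie in $[c,C]$. Volterra's function
$$\mathcal E=d\Big(\hat H-H_*\log\frac H{H_*}\Big)+D\Big(\hat u-u_*\log\frac u{u_*}\Big)$$
is therefore comparable to $\hat H^2+\hat u^2$. It satisfies
$$\Delta\mathcal E=\tfrac\beta2\hat H^2+\mu\hat u^2-e\hat H+dH_*|\nabla\log H|^2+Du_*|\nabla\log u|^2 .$$
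To control $\hat H^2$ uniformly as $\beta\to0$, we add a cross term, as in hypocoercivity arguments. By Young's inequality,
$$\Delta(\hat H\hat u)\ge c\hat H^2-C\big(\hat u^2+e^2+|\nabla H|^2+|\nabla u|^2\big).$$
For a small fixed $\theta>0$, the function $\mathcal F=\mathcal E+\theta\hat H\hat u$ is comparable to $\hat H^2+\hat u^2$ and satisfies $-\Delta\mathcal F\le Ce^2-c\mathcal F$. By (MP), $\max\mathcal F\le C\|e\|_\infty^2$. ∎

The Szegő–Weinberger inequality [W] states that the ball maximizes $\gamma_1$ among domains of given volume. Thus $\gamma_1\le CL^{-2}$, and for large $L_0$ we have $0<\beta_*\le CL^{-2}\le1$.

Let $0<\beta\le\beta_*$. This is equivalent to
$$\beta H_*/2\le d\gamma_1.\tag{21}$$
By Lemma 8, $\sigma\le CL_0^{-2}$, which we may take as small as we wish.

Suppose the solution is not constant. By Lemma 7, the $w_i$ do not all coincide. Take any pair with $z:=p_i-p_j\not\equiv0$. As observed in [BZ3], Green's formula gives $\int w_iw_j(w_i-w_j)=0$, so $z$ changes sign. By (20),
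$$-d\operatorname{div}(H^2\nabla z)=\beta H^3(p_i+p_j-|p|^2)z=\beta H^3(\tfrac12-\Gamma)z,\tag{22}$$
where
$$\Gamma=(p_i-\tfrac12)^2+(p_j-\tfrac12)^2+\sum_{l\ne i,j}p_l^2\ \ge\ \tfrac12z^2 .$$
Apply Lemma 6 to $\pm z$ with $\Lambda=C\beta\le CL^{-2}$. It shows that both sets $E^\pm=\{z^\pm>\frac12\max z^\pm\}$ have measure at least $cL^n$. Hence the function
$$\zeta=z^+/\overline{z^+}-z^-/\overline{z^-}$$
has mean zero, satisfies $|\zeta|\le C$ in $\Omega$, and satisfies $|\zeta|\ge1/2$ on $E^\pm$.

Testing (22) with suitable multiples of $z^+$ and $z^-$ gives
$$d\int H^2|\nabla\zeta|^2=\beta\int H^3(\tfrac12-\Gamma)\zeta^2.$$
Using $\int|\nabla\zeta|^2\ge\gamma_1\int\zeta^2$ and (21), we obtain
$$(1-\sigma)^3\int\Gamma\zeta^2\le\tfrac12\big[(1+\sigma)^3-(1-\sigma)^2\big]\int\zeta^2\le C\sigma L^n .$$
So each of $E^+$ and $E^-$ contains a point at which $\Gamma\le C\sigma$. It follows that
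$$\|p_i-p_j\|_\infty^2\le C\sigma,\tag{23}$$
and that $|p_i-\frac12|\le C\sqrt\sigma$ at some point.

Inequality (23) is trivial when $p_i\equiv p_j$, so it holds for all pairs. Hence $|p_i-1/N|\le C\sqrt\sigma$ everywhere, and therefore $|\frac12-\frac1N|\le C\sqrt\sigma$. For large $L_0$ this forces $N=2$.

But then $|p|^2-\frac12=z^2/2$. Lemma 8 and (23) give
$$\|z\|_\infty^2\le C\sigma\le C\beta\|z\|_\infty^2,$$
which is impossible for large $L_0$. So the solution is constant.

The optimality of $\beta_*$ follows from Theorem 4(a) with $N=2$ and $\gamma=\gamma_1$. ∎

## 5. Proof of Theorem 4

### Part (a)

We extend the two-pack bifurcation argument of [BZ1]. Look for solutions with $w_2=\dots=w_N$. Using the Neumann resolvent $(1-\Delta)^{-1}$, write the system for $(w_1,w_2,u)$ as a compact fixed point problem in $C(\overline\Omega)^3$.

Linearize at $(W_N,W_N,U_N)$ in the variables $w_1-w_2$, $H$ and $u$. On the $j$-th Neumann mode, the linearization splits into the scalar $d\gamma_j-\beta W_N$ and a $2\times2$ block with determinant
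$$\big(d\gamma_j+\beta(N-1)W_N\big)(D\gamma_j+\mu U_N)+Nk^2W_NU_N>0.\tag{24}$$
When no scalar vanishes, the Leray–Schauder index of the constant solution is therefore
$$(-1)^{\#\{j\ge0\,:\,d\gamma_j<\beta W_N\}}.$$
The product $\beta W_N$ increases strictly with $\beta$ and equals $d\gamma$ at $\beta_N$. Since $\gamma$ has odd multiplicity, the index changes there. By homotopy invariance, $\beta_N$ is a bifurcation point.

The bifurcating solutions are positive, being uniformly close to a positive constant. They are non-constant, because the mode $j=0$ is non-degenerate and so the constant solution is locally unique among constants.

### Part (b)

Take a solution from (a) and any integer $M\ge N-1$. Replace the $N-1$ packs equal to $w_2$ by $M$ packs equal to $(N-1)w_2/M$. Between two new packs set
$$a_{ij}=\frac{M(N-2)}{(M-1)(N-1)}\in\Big[1-\frac1{N-1},\,1\Big],$$
and leave all other coefficients at their reference values. Each new pack then has competition term $\beta(w_1+(N-2)w_2)$, as before. The equations for $w_1$ and $u$ are unchanged. This gives a non-constant solution with $M+1$ packs.

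### Part (c)

We use chambers joined by thin channels, an idea due to Matano and Mimura [MM]. The point is that the channel width can be chosen independently of $\ell$ and $\beta$.

**The domain.** For $\alpha\in\{1,\dots,\ell\}^n$ let $Q_\alpha=2\alpha+(-\frac12,\frac12)^n$. Join neighbouring cubes by straight centred tubes of cross-section $(-s,s)^{n-1}$, where $s<1/4$ will be chosen below. Call the resulting Lipschitz domain $\mathcal O$, and put $\Omega=\sqrt{B/\beta}\,\mathcal O$. Since $\ell^n\le|\mathcal O|\le(2\ell)^n$, we have $L\ge1$ and $\tau L^2\le4B\ell^2$.

We check that $I(\mathcal O)\le C(n,s)$. Let $\mathcal O_\alpha$ be $Q_\alpha$ together with its adjacent tubes, and let $f_\alpha$ be the mean of $f$ on $\mathcal O_\alpha$. These sets have finitely many shapes, and neighbouring ones share a tube. So, writing $\alpha\sim\alpha'$ for neighbours,
$$\|f-f_\alpha\|_{L^{n'}(\mathcal O_\alpha)}\le C\int_{\mathcal O_\alpha}|\nabla f|,\qquad|f_\alpha-f_{\alpha'}|\le C\int_{\mathcal O_\alpha\cup\mathcal O_{\alpha'}}|\nabla f|\quad(\alpha\sim\alpha').$$
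Apply the scale-invariant Sobolev–Poincaré inequality for $BV$ functions on $(0,\ell)^n$ to the step function with values $f_\alpha$. For some constant $m$ it gives
$$\Big(\sum_\alpha|f_\alpha-m|^{n'}\Big)^{1/n'}\le C\sum_{\alpha\sim\alpha'}|f_\alpha-f_{\alpha'}|.$$
Combining these bounds gives $\|f-\bar f\|_{n'}\le2\|f-m\|_{n'}\le C(n,s)\|\nabla f\|_1$.

**The fixed point map.** We solve (19)–(20), rescaled to $\mathcal O$, with one pack for each $\alpha$. From here on, constants depend on $n$, $B$ and the coefficients, but not on $s,\ell,\beta$.

Let $\Sigma$ be the probability simplex in $\mathbb R^N$, let $q=2+2/n$, and let $\epsilon\in(0,\frac12)$. The set
$$\mathcal K=\{p\in L^2(\mathcal O;\Sigma):\ \|1-p_\alpha\|_{L^q(Q_\alpha)}\le\epsilon\ \text{ for all }\alpha\}$$
is non-empty, closed, bounded and convex.

For $t\in[0,1]$, let $(19)_t$ be the rescaled system (19) with $1-|p|^2$ multiplied by $t$. By Lemma 5 with one pack, there are $c_1,C_1>0$ such that, for all $t$ and all $p\in\mathcal K$, every positive solution of $(19)_t$ lies in
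$$\mathcal U=\{(H,u)\in C(\overline{\mathcal O})^2:\ c_1<H,u<C_1\}.$$

Define $\Psi_t(H,u,p)=(H',u',p')$ on $\overline{\mathcal U}\times\mathcal K$ as follows. The pair $(H',u')$ is given by the fixed point form of $(19)_t$ obtained with $(1-\Delta)^{-1}$. The vector $p'$ solves the linear Neumann problems
$$-\operatorname{div}(H^2\nabla p'_\alpha)+\tfrac BdH^3p'_\alpha=\tfrac BdH^3\Phi_\alpha(p),\qquad\Phi_\alpha(p)=p_\alpha(1+p_\alpha-|p|^2).$$
Since $\Phi(\Sigma)\subset\Sigma$, the maximum principle shows that $p'$ takes values in $\Sigma$. The homotopy $\Psi_t$ is continuous and compact, by Hölder estimates for $(H',u')$ and $H^1$ estimates for $p'$.

**Invariance of $\mathcal K$.** Put $z=1-p_\alpha$ and $z'=1-p'_\alpha$, both with values in $[0,1]$. From $|p|^2\le p_\alpha^2+z^2$ we get $1-\Phi_\alpha(p)\le3z^2-2z^3\le3z^2$. Hence
$$-\operatorname{div}(H^2\nabla z')+\tfrac BdH^3z'\le\tfrac{3B}dH^3z^2 .$$
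Let $\chi$ equal $1$ on $Q_\alpha$, decrease linearly to $0$ along the adjacent tubes, and vanish elsewhere. Test with $\chi^2z'$ and use the Sobolev inequality on $Q_\alpha$. Since $q\le4$, we obtain
$$\|z'\|_{L^q(Q_\alpha)}^2\le C\int\big(\chi^2z^4+|\nabla\chi|^2\big)\le C(\epsilon^q+s^{n-1}).$$
As $q>2$, we can choose first $\epsilon$ and then $s$ so that the right side is at most $\epsilon^2$. Then $p'\in\mathcal K$. This choice of $s$ fixes $I_0$.

**The index.** We use the fixed point index relative to the closed convex set $C(\overline{\mathcal O})^2\times\mathcal K$; see [A]. By the choice of $\mathcal U$, no $\Psi_t$ has a fixed point on the relative boundary $\partial\mathcal U\times\mathcal K$.

At $t=0$, the $(H,u)$ component does not depend on $p$. By Lemma 7 with $N=1$, its only fixed point in $\overline{\mathcal U}$ is $(r/k^2,\omega/k)$. This fixed point is non-degenerate by (24) with $N=1$. Deforming $p'$ linearly to a fixed element of $\mathcal K$ shows that $\Psi_0$ has index $\pm1$ on $\mathcal U\times\mathcal K$.

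Hence $\Psi_1$ has a fixed point, which solves (19)–(20). After scaling back, $w_\alpha=Hp_\alpha\not\equiv0$ and $u$ solve (1) in $\Omega$ with $N=\ell^n$ identical packs. If this solution were constant, every $p_\alpha$ would be at least $1-\epsilon>\frac12$, which is impossible. ∎
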